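\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Code}{{\mathfrak C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\begin{document}

\title{Two Iterations Suffice for Noisy Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari and Urbanke proved that sparse-graph codes under message-passing
decoding achieve the capacity of a network coding channel with random low-rank
errors. We prove their theorem by counting, with no density evolution and no
optimization of degrees. The code is a product of two parity checks: the first
leaves at most two candidates on average, and the second picks the right one.
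Decoding takes two iterations and $O(N^3)$ operations, and the block error
probability is exponentially small in the packet length $N$. If the code need
not be defined by a graph, a single union bound, applied to the noise and to
its transpose, is enough. This shortens the error-trapping proof of Silva,
Kschischang and K\"otter.
\end{abstract}

\section{Introduction}

Consider a network whose nodes forward random linear combinations of the
packets they receive. One corrupted packet can then affect every packet that
reaches the destination. The damage is nevertheless limited: if the packets are
stacked into a matrix, a few corruptions change this matrix by a term of low
rank.

Montanari and Urbanke \cite{MU07} took this term to be uniformly random of a
given rank. They found the capacity of the resulting channel and showed that an
iterative scheme attains it. The wording of their main theorem asks only for a
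code with an efficient decoder. Its title and its proof give more, namely a
sparse-graph code decoded by message passing. We prove both versions from two
counting lemmas, each a few lines long.

For the iterative version we choose a graph on which the decoder stops after
two iterations, so that there is no recursion to analyze. To our knowledge this
proof is new. For the version as worded, the simplest earlier proof we know is
that of Silva, Kschischang and K\"otter \cite{SKK10}. There our gain is modest:
we keep their code and give a shorter verification.

\section{Network Coding: Background and Related Work}

Network coding goes back to \cite{ACLY00}. In the implementation of
\cite{CWJ03}, the source emits $\ell$ packets, each made of $N$ symbols of a
finite field $\F_q$. The first $\ell$ symbols of a packet record how it has been
mixed, which leaves $m=N-\ell$ symbols for data. A code $\Code$ is therefore a
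set of $\ell\times m$ matrices, and its \emph{rate} is
$\log_q|\Code|/(N\ell)$. After undoing the mixing, the receiver holds
\begin{equation}\label{eq:channel}
\uy=\ux+\uz,
\end{equation}
where $\ux$ is the codeword and $\uz$ has low rank. K\"otter and Kschischang
\cite{KK08} treated worst-case errors. We are concerned with random ones.

The scheme of \cite{MU07} sends some zero rows, from which the receiver learns
the row space of $\uz$. Each remaining row takes part in two parity checks
whose coefficients, called \emph{labels}, are invertible matrices. The decoder
passes affine subspaces along the edges of the Tanner graph. We borrow all of
these ingredients. The analysis in \cite{MU07} approximates a random graph
locally by a tree, derives a recursion for the dimensions of the messages,
passes to a scaling limit, and constructs a degree distribution for which the
limit tends to zero. We need none of these four steps.

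Silva, Kschischang and K\"otter \cite[Section IV-B]{SKK10} discard the graph
and pad the data with zero rows and zero columns, which they call \emph{error
traps}. They write $\uz$ as a product of two random full-rank matrices, verify
a block elimination identity for the factors, and estimate the failure
probability from the product formula for the number of full-rank matrices. Our
treatment of their code replaces these three steps by
Lemma~\ref{lem:trap} and the observation that a coset contains at most one
vector of a certain form.

Tazoe, Kasai and Sakaniwa \cite{TKS14} study regular and spatially coupled
codes when the noise subspace is known. They remark that one parity check
already achieves capacity in the limit $m\to\infty$. Their analysis uses
density evolution and controls dimensions up to an error $o(m)$. Our first
check plays the same role as theirs. We bound its number of solutions by a
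constant, which lets a second check remove the remaining ambiguity entirely.
Decoding an array along one direction and then along the other is due to Elias
\cite{Eli54}, and averaging over random checks is a standard argument
\cite{Gal63}.

\section{Main Results}

Fix $q$ and $\lambda,\omega\in(0,1)$, and put $\ell=\lambda N$ and
$s=\omega\ell$. In the channel SNC$(\lambda,\omega)$ of \cite{MU07}, the matrix
$\uz$ in \eqref{eq:channel} is independent of $\ux$ and uniform among the
$\ell\times m$ matrices of rank $s$. We treat $\ell$ and $s$ as
integers.\footnote{If they are rounded instead, the identity $m=ks$ below holds
up to $O(1)$. The only effect is that the number $2$ in \eqref{eq:two} becomes
another constant.} The capacity was computed in \cite{MU07}. We use only its
formula, which factors as
\begin{equation}\label{eq:capacity}
C(\lambda,\omega)=1-\lambda-\omega+\lambda\omega^2
=(1-\omega)(1-\lambda-\lambda\omega).
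\end{equation}

\begin{thm}[Capacity-Achieving Codes]\label{thm:main}
Let $0<R<C(\lambda,\omega)$.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for all large $N$, some linear code of
rate at least $R$ can be decoded in $O(N^3)$ field operations with block error
probability at most $q^{-cN}$, whichever codeword is sent.
\item[(b)] If $(1-\lambda)/\lambda$ is an integer multiple of $\omega$, the
same holds for a sparse-graph code of the kind defined in \cite{MU07}, with
variable degree two, bounded check degrees and invertible labels. Two
iterations of the message-passing decoder of \cite{MU07} suffice.
\end{itemize}
All constants depend only on $q$, $\lambda$, $\omega$ and $R$.
\end{thm}

Discussion: Under the hypothesis of (b), the main theorem of \cite{MU07}
asserts that for every $R<C(\lambda,\omega)$ and $\pi>0$ there are a code and a
decoder with symbol error probability below $\pi$ and complexity
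$O(N^4\log\log(1/\pi))$. Either part of Theorem~\ref{thm:main} implies this: take
$N$ so large that $q^{-cN}<\pi$. The conclusion of (a) was first obtained in
\cite{SKK10}. In (b) the graph is fixed in advance, and we make no claim about
a typical graph from the configuration model used in \cite{MU07}.

\subsection{Code Construction}

Let $\delta>0$ be small and put $v=s+\lceil\delta\ell\rceil$. Since
$C(\lambda,\omega)>0$, we may assume that $v<\min(\ell,m)$. In both of our
codes the last $v$ rows of $\ux$ are zero.

For (a) we use the \emph{trap code} of \cite{SKK10}. Its last $v$ columns are
zero as well, and all other entries are free. As $N\to\infty$, its rate
satisfies
\begin{equation}\label{eq:rateA}
\frac{(\ell-v)(m-v)}{N\ell}\;\longrightarrow\;
(1-\omega-\delta)(1-\lambda-\lambda\omega-\lambda\delta).
\end{equation}

For (b), write $(1-\lambda)/\lambda=k\omega$. Then
\[
m=ks,\qquad C(\lambda,\omega)=(1-\lambda)(1-\omega)(1-1/k),
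\]
and in particular $k\ge2$. Fix an integer $b\ge3$. Divide the first $\ell-v$
rows of $\ux$ into $n=\lfloor(\ell-v)/(kb)\rfloor$ groups of $kb$ rows, and set
any leftover rows to zero. View each group as a $k\times b$ array of vectors
$x_{ij}\in\F_q^m$. The \emph{array code} requires every array to satisfy
\begin{align}
\sum_{i=1}^{k}x_{ij}\,g_{ij}&=0, \qquad j=1,\dots,b, \label{eq:short}\\
\sum_{j=1}^{b}x_{ij}\,h_{ij}&=0, \qquad i=1,\dots,k. \label{eq:long}
\end{align}
We call \eqref{eq:short} the \emph{short} checks and \eqref{eq:long} the
\emph{long} checks. The labels $g_{ij}$ and $h_{ij}$ are invertible $m\times m$
matrices, and the same labels serve for all arrays. An array has $kbm$ symbols
and at most $(k+b)m$ independent constraints, so the rate is at least
\begin{equation}\label{eq:rateB}
\frac{n(kb-k-b)m}{N\ell}\;\longrightarrow\;
(1-\lambda)(1-\omega-\delta)\Bigl(1-\frac1k-\frac1b\Bigr).
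\end{equation}

The limits in \eqref{eq:rateA} and \eqref{eq:rateB} tend to
$C(\lambda,\omega)$ as $\delta\to0$ and $b\to\infty$. We fix $\delta$ and $b$,
independently of $N$, so that the relevant limit exceeds $R$.

\medskip
Discussion: Each $x_{ij}$ lies in exactly two checks. If we regard checks as
vertices and the $x_{ij}$ as edges, the graph consists of $n$ copies of the
complete bipartite graph $K_{k,b}$. The array code thus belongs to the family
of \cite{MU07}, with check degree distribution $P(x)=(bx^k+kx^b)/(k+b)$.

\subsection{Encoding and Decoding Algorithm}\label{sec:decoder}

The trap code is encoded by padding with zeros. For the array code, one
Gaussian elimination on \eqref{eq:short} and \eqref{eq:long} gives a generator
matrix that serves for all arrays.

Both decoders start by computing the span $W$ of the last $v$ rows of $\uy$.
These are also the last $v$ rows of $\uz$. For each row $y_i$, the trap decoder
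then outputs the vector of $y_i+W$ that ends in $v$ zeros. The array decoder
treats each array in two steps.
\begin{enumerate}
\item For each $j$, solve $\sum_i u_i\,g_{ij}=0$ subject to $u_i\in y_{ij}+W$.
Let $A_{ij}$ be the set of values that $u_i$ takes among the solutions.
\item For each $i$, solve $\sum_j u_j\,h_{ij}=0$ subject to $u_j\in A_{ij}$.
Output the solution as the estimate of $(x_{i1},\dots,x_{ib})$.
\end{enumerate}
Either decoder declares failure if its output does not exist or is not unique.

Both decoders use $O(N^3)$ operations. Indeed, finding $W$ is one Gaussian
elimination. After that they solve $O(N)$ linear systems, each of size
$O(N)\times O(N)$. These systems share a bounded number of coefficient
matrices, because only the right-hand sides change from row to row or from
array to array. Each matrix is reduced once at cost $O(N^3)$, and each
right-hand side then costs $O(N^2)$.

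\medskip
Discussion: Steps 1 and 2 are part of the first two iterations of the decoder
of \cite{MU07}. In that decoder a check sends to each of its variables the set
of values in the variable's coset of $W$ that can be completed to a solution,
using values from the other incoming messages. The initial messages are the
cosets themselves. A variable relays each message to its other check, and it is
decoded when its two messages intersect in one point. The first message from
the short check to $x_{ij}$ is therefore $A_{ij}$, and the second is a subset of
$A_{ij}$. Any point of $A_{ij}$ in the second message from the long check
extends to a solution in Step 2. If $W$ is the row space of $\uz$, all messages
contain the transmitted value. In that case the message-passing decoder
recovers the array in two iterations whenever the solutions in Step 2 are
unique.

\section{Proofs}

We state the two counting lemmas and derive Theorem~\ref{thm:main} from them.
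Their proofs follow in Section~\ref{sec:lemmas}. Part (a) needs only the first
lemma.

\subsection{Auxiliary Results and Proof of the Main Theorem}

\begin{lemma}[Trapping the Noise]\label{lem:trap}
Let $s\le v\le\min(\ell,m)$. Each of the following statements fails with
probability at most $q^{s-v}$.
\begin{itemize}
\item[(i)] No nonzero vector in the row space of $\uz$ ends in $v$ zeros.
\item[(ii)] The last $v$ rows of $\uz$ span its row space.
\end{itemize}
\end{lemma}

\begin{lemma}[Solutions of a Random Check]\label{lem:check}
Let $T$ be a fixed subspace of $(\F_q^m)^d$, and let $h_1,\dots,h_d$ be
independent, uniformly random invertible $m\times m$ matrices. The expected
number of nonzero tuples $(w_1,\dots,w_d)\in T$ with $\sum_j w_jh_j=0$ is at
most $(|T|-1)/(q^m-1)$.
\end{lemma}

The rates and the complexity have been checked above, so only the error
probabilities remain.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
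Suppose that (i) and (ii) hold. By (ii), the coset $y_i+W$ contains $x_i$,
which ends in $v$ zeros. By (i), no other vector in this coset ends in $v$
zeros. The decoder therefore errs with probability at most
$2q^{s-v}\le 2q^{-\delta\lambda N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Draw the labels uniformly, independently of each other and of $\uz$. Fix any
$\uz$ that satisfies (ii), so that $W$ is its row space. Let
\[
S_j=\Bigl\{(w_1,\dots,w_k)\in W^k:\ \sum_{i} w_i\,g_{ij}=0\Bigr\}.
\]
Since $|W^k|=q^{ks}=q^m$, Lemma~\ref{lem:check} gives, counting the zero tuple
as well,
\begin{equation}\label{eq:two}
\E\,|S_j|\le 2 .
\end{equation}

Let $V_{ij}$ be the projection of $S_j$ on its $i$-th component. A transmitted
array satisfies all checks, and $y_{ij}+W=x_{ij}+W$. Hence
$A_{ij}=x_{ij}+V_{ij}$. It follows that Step 2 returns $(x_{i1},\dots,x_{ib})$
unless the space
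\[
T_i=V_{i1}\times\dots\times V_{ib}
\]
contains a nonzero tuple with $\sum_j w_j\,h_{ij}=0$. This exceptional event is
the same for every array and every codeword.

The spaces $S_1,\dots,S_b$ depend on disjoint sets of labels, so they are
independent and $\E|T_i|\le\prod_j\E|S_j|\le 2^b$. Moreover, $T_i$ is determined
by the labels of the short checks. Conditioning on those labels and using
Lemma~\ref{lem:check} again, we see that the exceptional event has probability
at most $2^b/(q^m-1)$.

Now sum over $i$ and add the probability that (ii) fails. Outside an event of
probability at most
\begin{equation}\label{eq:final}
q^{-\delta\lambda N}+\frac{k\,2^b}{q^m-1},
\end{equation}
which depends only on $\uz$ and the labels, every codeword is decoded
correctly. Some fixed choice of labels does at least as well as this average.
Since $k$ and $b$ are constants and $m=(1-\lambda)N$, the bound
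\eqref{eq:final} is exponentially small in $N$.
\end{proof}

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
The law of $\uz$ is invariant under invertible column operations. All nonzero
vectors of $\F_q^m$ thus have the same probability of lying in its row space,
namely $(q^s-1)/(q^m-1)\le q^{s-m}$. Fewer than $q^{m-v}$ of them end in $v$
zeros, and the union bound proves the claim for (i).

Statement (ii) is (i) for the transpose of $\uz$. Indeed, the last $v$ rows
have rank $s$ exactly when the column space projects injectively on the last
$v$ coordinates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:check}]
Fix a tuple with $w_j\ne0$ for some $j$, and condition on all labels except
$h_j$. The vector $w_jh_j$ is uniform among the $q^m-1$ nonzero vectors, so the
check holds with probability at most $1/(q^m-1)$. Now sum over the $|T|-1$
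nonzero tuples.
\end{proof}

\end{document}
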